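\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mA}{\mathbf A}
\newcommand{\mG}{\mathbf G}
\newcommand{\mW}{\mathbf W}
\newcommand{\mX}{\mathbf X}
\newcommand{\mY}{\mathbf Y}
\newcommand{\mZ}{\mathbf Z}

\title[Duality by a congruence]{The duality of real and quaternionic random matrices by a congruence modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bryc and Pierce that expand the mixed moments of quaternionic Wigner and Wishart matrices over M\"obius graphs and relate them to real moments by $N\mapsto-2N$. The quaternionic weight of a graph is visibly zero or, up to sign, a known power of $2$. Rotating the units $i,j,k$ shows that it is congruent to $1$ modulo $3$. These two facts determine it.
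\end{abstract}
\maketitle

\section{Introduction}

Many averages with symplectic symmetry can be obtained by evaluating their orthogonal counterparts at a negative dimension; see \cite{Mkrtchyan} for an early instance and \cite{Forrester} for a survey. For moments of one Wishart matrix this was shown by Hanlon, Stanley and Stembridge \cite{HSS}, and for one Gaussian self-adjoint matrix by Mulase and Waldron \cite{MW}. Bryc and Pierce \cite{BP} proved both dualities for any number of independent matrices, in the stronger form of an expansion over M\"obius graphs. Their result has since been used in the theory of strong convergence \cite{CGV}.

The difficulty in these expansions is the sign of each term. In \cite{MW} the weight of a graph is shown to be a topological invariant, using the connectivity of triangulations under flips, and is then evaluated on a normal form for each surface. In \cite{BP} it is found by induction, following the faces through several kinds of surgery, and a second induction handles the Wishart case. Snyder \cite{Snyder} computes the corresponding state sum for triangulated surfaces up to sign with $2\times2$ matrices, and finds the sign from a maximal family of disjoint M\"obius strips. Redelmeier \cite{Redelmeier}, in a more general setting, follows the signs through parities of permutations attached to pairings, as do Keppler and Muller \cite{KM} for tensor models.

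The aim of this note is to prove the theorems of \cite{BP} without following any signs. An automorphism of $\HH$ of order three shows that each weight is $1$ modulo $3$. Since $-2\equiv1\pmod 3$, the absolute value of the weight then determines its sign. The proof needs no induction, no topology of surfaces and no parity lemma, and one formula covers both the Wigner and the Wishart case. The weight itself is that of \cite{MW}, and its evaluation up to sign is the index computation of \cite{Snyder,Redelmeier} with the signs discarded. The step that is new, to our knowledge, is the use of the congruence.

Section \ref{S2} fixes notation and recalls the real Wick formula, the only result used without proof. Section \ref{S3} computes the weight in Lemma \ref{L} and deduces a Wick formula for quaternionic matrices, which contains \cite[Theorems 3.1 and 3.2]{BP}. Section \ref{S4} obtains the two duality theorems, \cite[Theorems 4.1 and 4.2]{BP}.

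We treat only moments of the Gaussian and Wishart families, and make no claim about general $\beta$-ensembles.

\section{Quaternions and Gaussian matrices}\label{S2}

\subsection{The quaternion units}
Let $U=\{1,i,j,k\}\subset\HH$. We represent a quaternion $x=x_0+x_1i+x_2j+x_3k$ by the complex matrix
\[
[x]=\begin{bmatrix}x_0+\ii x_1&x_2+\ii x_3\\-x_2+\ii x_3&x_0-\ii x_1\end{bmatrix},
\qquad\text{and put}\qquad
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
Then $[xy]=[x][y]$ and $\Re x=\frac12\tr[x]$. With $I$ the $2\times2$ identity matrix,
\begin{equation}\label{units}
\sum_{u\in U}[u]_{\alpha\beta}[u]_{\alpha'\beta'}=2J_{\alpha\alpha'}J_{\beta\beta'},
\qquad
\sum_{u\in U}[u]_{\alpha\beta}[\bar u]_{\alpha'\beta'}=2I_{\alpha\beta'}I_{\beta\alpha'}.
\end{equation}
Indeed, the only nonzero sums of the first kind are $\sum_u[u]_{11}[u]_{22}=2$ and $\sum_u[u]_{12}[u]_{21}=-2$. The second identity follows because passing from $[u]$ to $[\bar u]$ exchanges the diagonal entries and negates the other two.

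\subsection{Gaussian matrices}
A \emph{standard real Gaussian matrix} has independent $N(0,1)$ entries. A \emph{standard quaternionic Gaussian matrix} is a sum $\mX=\sum_{u\in U}\mG_u u$, where the $\mG_u$ are independent standard real Gaussian matrices of one size. Its adjoint is $\mX^*=\sum_{u\in U}\mG_u^{T}\bar u$. The trace of a matrix is the sum of its diagonal entries.

\begin{theoremA}[Isserlis \cite{Isserlis}; Wick's formula]\label{Wick}
For centered, jointly Gaussian real random variables $\xi_1,\dots,\xi_{2n}$,
\[
\E(\xi_1\cdots\xi_{2n})=\sum_{\gamma}\prod_{\{p,q\}\in\gamma}\E(\xi_p\xi_q),
\]
where $\gamma$ runs over the pair partitions of $\{1,\dots,2n\}$.
\end{theoremA}

Moments of odd total degree vanish by symmetry, so we consider only even degrees.

\section{M\"obius graphs and quaternionic moments}\label{S3}

Split $\{1,\dots,2n\}$ into consecutive nonempty intervals $V_1,\dots,V_m$. For matrices $\mA_p$ over $\RR$ or $\HH$ put
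\[
T(\mA_1,\dots,\mA_{2n})=\prod_{v=1}^m\Re\tr\Big(\prod_{p\in V_v}\mA_p\Big).
\]
The inner products are taken in increasing order of $p$, and are assumed to be defined and square. Quaternions count as $1\times1$ matrices. The function $T$ is multilinear over $\RR$. Since real numbers commute with quaternions,
\begin{equation}\label{factor}
T(\mA_1u_1,\dots,\mA_{2n}u_{2n})=T(\mA_1,\dots,\mA_{2n})\,T(u_1,\dots,u_{2n})
\end{equation}
for real matrices $\mA_p$ and quaternions $u_p$.

\subsection{M\"obius graphs}
A (labeled) \emph{M\"obius graph} $\Gamma$ with vertices $V_1,\dots,V_m$ is a pair partition of the \emph{half-edges} $1,\dots,2n$ in which each pair, or \emph{edge}, is marked as twisted or untwisted. A half-edge $p$ has two \emph{sides}, $p^-$ and $p^+$. The sides are joined by \emph{links} of two kinds.
\begin{itemize}
\item A \emph{corner link} joins $p^+$ to $q^-$ when $q$ is the cyclic successor of $p$ in its vertex.
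\item An edge $\{p,q\}$ gives two \emph{edge links}. They are $p^-q^-$ and $p^+q^+$ if the edge is twisted, and $p^-q^+$ and $p^+q^-$ if it is not.
\end{itemize}
Each side lies on exactly one link of each kind, so the links form disjoint cycles, possibly of length two. These cycles are the \emph{faces}; they trace the boundary when the vertices are drawn as disks and the edges as ribbons. If $f(\Gamma)$ is their number, the Euler characteristic is
\[
\chi(\Gamma)=m-n+f(\Gamma).
\]
The graph need not be connected.

For real or complex matrices, writing out the products gives
\begin{equation}\label{expand}
\prod_{v=1}^m\tr\Big(\prod_{p\in V_v}\mA_p\Big)=\sum_a\prod_{p=1}^{2n}(\mA_p)_{a(p^-),a(p^+)}.
\end{equation}
Here $a$ assigns a row index of $\mA_p$ to $p^-$ and a column index to $p^+$, and takes equal values at the two ends of each corner link.

\subsection{The weight of a graph}
A \emph{labeling} of $\Gamma$ is a choice of a unit $u\in U$ on each edge. If the edge $\{p,q\}$, $p<q$, carries $u$, put $(u_p,u_q)=(u,u)$ when it is twisted and $(u_p,u_q)=(u,\bar u)$ when it is not. The \emph{weight} of $\Gamma$ is
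\[
\mu(\Gamma)=\sum_{\text{labelings}}T(u_1,\dots,u_{2n}).
\]

\begin{lemma}\label{L}
For every M\"obius graph, $\mu(\Gamma)=(-2)^{n-m+f(\Gamma)}$.
\end{lemma}

\begin{proof}
Put $r=n-m+f(\Gamma)$.

\emph{Step 1: $\mu(\Gamma)\in\{0,\pm2^r\}$.}
Write each of the $m$ real parts as half the trace of a $2\times2$ matrix, expand by \eqref{expand}, and sum over the unit on each edge. By \eqref{units}, the edge $\{p,q\}$ gives
\[
2J_{a(p^-),a(q^-)}J_{a(p^+),a(q^+)}\qquad\text{or}\qquad 2I_{a(p^-),a(q^+)}I_{a(p^+),a(q^-)},
\]
according as it is twisted or not. The condition on $a$ at a corner link is also an entry of $I$. So $2^{m-n}\mu(\Gamma)$ is the sum, over all maps $a$ from the sides to $\{1,2\}$, of a product with one entry of $I$ or $J$ for each link. This sum factors over the faces, and each face contributes the trace of a product of matrices $I$, $J$ and $J^T$. Since $J^T=-J$ and $J^2=-I$, that trace is $0$ or $\pm2$.

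\emph{Step 2: $\mu(\Gamma)\equiv1\pmod3$.}
Every term of $\mu(\Gamma)$ is $0$ or $\pm1$. The automorphism $i\mapsto j\mapsto k\mapsto i$ of $\HH$ commutes with conjugation and preserves real parts, so it permutes the labelings without changing their terms. All its orbits have three elements, except that of the labeling by $1$ on every edge, whose term is $1$.

Thus $\mu(\Gamma)$ is a nonzero integer, so $\mu(\Gamma)=\pm(-2)^r$ with $r\ge0$. As $(-2)^r\equiv1\pmod3$, the sign is $+$.
\end{proof}

\begin{example}
Take one vertex with the crossing edges $\{1,3\}$ and $\{2,4\}$. If both are untwisted there is one face, and $\mu=\sum_{u,v\in U}\Re(uv\bar u\bar v)=10-6=(-2)^2$. If both are twisted there are two faces, and $\mu=\sum_{u,v\in U}\Re(uvuv)=4-12=(-2)^3$.
\end{example}

\subsection{A Wick formula for matrices}\label{S33}
Let $\mX_1,\dots,\mX_s$ be independent standard Gaussian matrices, possibly rectangular, all real or all quaternionic. Fix a coloring $t:\{1,\dots,2n\}\to\{1,\dots,s\}$ and a set of \emph{starred} half-edges. Put $\mY_p=\mX_{t(p)}^*$ if $p$ is starred and $\mY_p=\mX_{t(p)}$ otherwise, and assume that $T(\mY_1,\dots,\mY_{2n})$ is defined.

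Call $\Gamma$ \emph{color-preserving} if $t$ is constant on each edge. Call it \emph{admissible} if, in addition, an edge is untwisted exactly when just one of its ends is starred. Admissible graphs are in bijection with color-preserving pair partitions. Attach to $p^-$ the number of rows of $\mY_p$, and to $p^+$ the number of columns. In an admissible graph linked sides get the same number, so each face $F$ has a \emph{dimension} $d_F$.

For square matrices the next theorem is also a case of the expansion in \cite{Redelmeier}.

\begin{theorem}\label{T}
With sums over the admissible graphs $\Gamma$ and products over their faces,
\[
\E\,T(\mY_1,\dots,\mY_{2n})=
\begin{cases}
\displaystyle\sum_\Gamma\prod_F d_F&\text{over }\RR,\\[3ex]
\displaystyle(-2)^{n-m}\sum_\Gamma\prod_F(-2d_F)&\text{over }\HH.
\end{cases}
\]
\end{theorem}

\begin{proof}
Over $\RR$, expand by \eqref{expand} and apply Theorem \ref{Wick}. The entries at $p$ and $q$ have covariance $1$ if they are the same entry of the same $\mX_c$, and $0$ otherwise. The first case occurs exactly when $t(p)=t(q)$ and $a$ agrees across both links of the admissible edge $\{p,q\}$. So each admissible $\Gamma$ contributes the number of maps $a$ that are constant on its faces, which is $\prod_Fd_F$.

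Over $\HH$, write $\mX_c=\sum_{u\in U}\mG_{c,u}u$. Let $\#$ denote the adjoint at a starred position and the identity elsewhere. By multilinearity and \eqref{factor},
\[
T(\mY_1,\dots,\mY_{2n})=\sum_{e\in U^{2n}}T\big(\mG^\#_{t(1),e_1},\dots,\mG^\#_{t(2n),e_{2n}}\big)\,T\big(e_1^\#,\dots,e_{2n}^\#\big).
\]
Apply the real case with the colors $(t(p),e_p)$. It keeps those admissible graphs on whose edges $e$ is constant. Hence the coefficient of $\prod_Fd_F$ for a given $\Gamma$ is the sum of $T(e_1^\#,\dots,e_{2n}^\#)$ over the labelings $e$ of $\Gamma$. On an edge $\{p,q\}$, $p<q$, the pair $(e_p^\#,e_q^\#)$ is $(u_p,u_q)$ if $p$ is unstarred. If $p$ is starred it is $(\bar u_p,\bar u_q)=\pm(u_p,u_q)$, which gives the same value of $T$. So the coefficient is $\mu(\Gamma)$, and Lemma \ref{L} finishes the proof.
\end{proof}

We will use the theorem through the identities
\begin{equation}\label{euler}
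N^{f(\Gamma)}=N^{n-m}N^{\chi(\Gamma)},\qquad
(-2)^{n-m}(-2N)^{f(\Gamma)}=(4N)^{n-m}(-2N)^{\chi(\Gamma)}.
\end{equation}
In particular, for $1\times1$ quaternionic matrices $Y_p$ it reads
\begin{equation}\label{scalar}
\E\prod_{v=1}^m\Re\Big(\prod_{p\in V_v}Y_p\Big)=4^{n-m}\sum_{\Gamma\text{ admissible}}(-2)^{\chi(\Gamma)},
\end{equation}
which is \cite[Theorem 3.1]{BP}.

\subsection{Bipartite graphs}\label{S34}
Suppose that $|V_v|=2r_v$ for each $v$, and that the starred half-edges are the odd ones. Let $\delta$ pair $2h-1$ with $2h$ for $1\le h\le n$, and let $\sigma$ pair each even $p$ with its cyclic successor in its vertex.

Following \cite[Section 3.3]{BP}, a (labeled) \emph{bipartite M\"obius graph} $B$ with black degrees $r_1,\dots,r_m$ is specified by a third pair partition $\gamma$ of $\{1,\dots,2n\}$. It has $n$ ribbons, the $h$-th with borders $2h-1$ and $2h$. The borders meet at the black vertices according to $\sigma$, and at the white vertices according to $\gamma$. Thus its black vertices, white vertices and faces are the cycles of $\delta\cup\sigma$, $\delta\cup\gamma$ and $\sigma\cup\gamma$, respectively. With $w(B)$ white vertices and $f(B)$ faces, $\chi(B)=m+w(B)-n+f(B)$.

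Let $\gamma$ be color-preserving, and let $\Gamma$ be the admissible graph with edges $\gamma$. Each half-edge $p$ has a \emph{row side}, which carries the row index of $\mX_{t(p)}$, and a \emph{column side}. The row side is $p^+$ for odd $p$ and $p^-$ for even $p$. The links of $\Gamma$ join the row sides according to $\delta$ and $\gamma$, and the column sides according to $\sigma$ and $\gamma$. So the faces of $\Gamma$ made of row sides are the white vertices of $B$, and those made of column sides are the faces of $B$. Therefore
\begin{equation}\label{bip}
f(\Gamma)=w(B)+f(B),\qquad \chi(\Gamma)=\chi(B).
\end{equation}
Replacing $\Gamma$ by $B$ in \eqref{scalar} gives \cite[Theorem 3.2]{BP}.

\section{The duality theorems}\label{S4}

\subsection{The GOE and the GSE}
Let $\mX$ be a standard $N\times N$ Gaussian matrix and put $\mZ=(\mX+\mX^*)/\sqrt2$. Then $\mZ$ is self-adjoint, and its entries on and above the diagonal are independent. Those above the diagonal are standard Gaussian, and those on it are real Gaussian of variance $2$. So $\mZ$ is a GOE matrix over $\RR$ and a GSE matrix over $\HH$, normalized as in \cite{BP}. The real halves of this theorem and the next are classical; see \cite{GJ,HSS,Bryc}.

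\begin{theorem}\label{GSE}
Let $\mZ_1,\dots,\mZ_s$ be independent $N\times N$ matrices, all GOE or all GSE, and let $t:\{1,\dots,2n\}\to\{1,\dots,s\}$. Then
\[
\E\prod_{v=1}^m\Re\tr\Big(\prod_{p\in V_v}\mZ_{t(p)}\Big)=
\begin{cases}
\displaystyle N^{n-m}\sum_\Gamma N^{\chi(\Gamma)}&\text{for the GOE},\\[3ex]
\displaystyle (4N)^{n-m}\sum_\Gamma(-2N)^{\chi(\Gamma)}&\text{for the GSE},
\end{cases}
\]
where $\Gamma$ runs over the color-preserving M\"obius graphs with vertices $V_1,\dots,V_m$. In particular, the GOE moment is a polynomial $P(N)$, and the GSE moment is $(-2)^{n-m}P(-2N)$.
\end{theorem}

\begin{proof}
By multilinearity, the moment is $2^{-n}$ times the sum of $\E\,T(\mY_1,\dots,\mY_{2n})$ over all sets of starred half-edges. A color-preserving graph is admissible for exactly $2^n$ of these sets, since on each edge the status of one end is free and determines that of the other. All faces have dimension $N$. So Theorem \ref{T} gives $P(N)=\sum_\Gamma N^{f(\Gamma)}$ over $\RR$ and $(-2)^{n-m}P(-2N)$ over $\HH$. Now use \eqref{euler}.
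\end{proof}

\begin{example}
For $\E\,\Re\tr(\mZ_1\mZ_2\mZ_1\mZ_2)$ the edges must be $\{1,3\}$ and $\{2,4\}$. There are two faces if both are twisted, and one face in the other three cases. The moment is $N^2+3N$ for the GOE and $-8N^2+12N$ for the GSE.
\end{example}

\subsection{Wishart matrices}
A real or quaternionic \emph{Wishart matrix} of size $N$ with parameter $M$ is $\mW=\mX^*\mX$, where $\mX$ is a standard $M\times N$ Gaussian matrix. Split $\{1,\dots,n\}$ into consecutive intervals $R_1,\dots,R_m$ of lengths $r_1,\dots,r_m\ge1$.

\begin{theorem}\label{Wishart}
Let $\mW_1,\dots,\mW_s$ be independent Wishart matrices of size $N$, all real or all quaternionic, with parameters $M_c=\lambda_cN$. Let $\tau:\{1,\dots,n\}\to\{1,\dots,s\}$. Then
\[
\E\prod_{v=1}^m\Re\tr\Big(\prod_{h\in R_v}\mW_{\tau(h)}\Big)=
\begin{cases}
\displaystyle N^{n-m}\sum_B N^{\chi(B)}\prod_{c=1}^s\lambda_c^{w_c(B)}&\text{over }\RR,\\[3ex]
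\displaystyle (4N)^{n-m}\sum_B(-2N)^{\chi(B)}\prod_{c=1}^s\lambda_c^{w_c(B)}&\text{over }\HH.
\end{cases}
\]
Here ribbon $h$ has color $\tau(h)$, the sums run over the bipartite M\"obius graphs with black degrees $r_1,\dots,r_m$ in which each white vertex meets ribbons of one color only, and $w_c(B)$ counts the white vertices of color $c$. In particular, the real moment is a polynomial $Q(N,M_1,\dots,M_s)$, and the quaternionic moment is
\[
(-2)^{n-m}Q(-2N,-2M_1,\dots,-2M_s).
\]
\end{theorem}

\begin{proof}
Substituting $\mW_c=\mX_c^*\mX_c$ puts us in the setting of Section \ref{S34}, with $t(2h-1)=t(2h)=\tau(h)$. A pair partition $\gamma$ preserves $t$ exactly when each cycle of $\delta\cup\gamma$ has one color, so the admissible graphs $\Gamma$ correspond to the graphs $B$ in the statement. As a face of $\Gamma$, a white vertex of color $c$ has dimension $M_c$, and a face of $B$ has dimension $N$. By \eqref{bip},
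\[
\prod_Fd_F=N^{f(B)}\prod_{c=1}^sM_c^{w_c(B)}=N^{f(\Gamma)}\prod_{c=1}^s\lambda_c^{w_c(B)}.
\]
Theorem \ref{T}, with \eqref{euler} and $\chi(\Gamma)=\chi(B)$, gives all the assertions.
\end{proof}

When $s=1$ the symbol $\Re$ may be dropped in both theorems, since a power of a self-adjoint matrix has real trace.

\begin{example}
For $\E\tr(\mW^2)$, the three pair partitions of $\{1,2,3,4\}$ give $Q=NM^2+NM+N^2M$. The quaternionic moment is therefore $16NM^2-8NM+16N^2M$, in agreement with the direct computation in \cite[Section 4.2]{BP}.
\end{example}

\end{document}
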